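# The sharp number of choices for power-of-$d$ load balancing in server pools with arbitrary service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Borst, van Leeuwaarden and Whiting showed that JSQ($d$) on $N$ infinite-server pools matches JSQ on the diffusion scale if service times are exponential and $d\gg\sqrt N\log N$. We show that for every non-integer load $\lambda>1$ the necessary and sufficient condition is $d\gg\sqrt N$. In steady state this holds for every service-time distribution with finite mean, and it follows from a sharp estimate: the imbalance has order $N/d$, up to an additive $O(\log N)$. For $\lambda<1$ the threshold is logarithmic in $N$. For integer $\lambda$ in the Halfin–Whitt regime, $d\gg\sqrt N\log N$ is necessary.

## 1. Introduction

### The model

There are $N$ server pools. Tasks arrive as a Poisson process of rate $\lambda_NN$, where $\lambda_N\to\lambda>0$. Put $K=\lfloor\lambda\rfloor$ and $f=\lambda-K$. Every task starts service on arrival. Service times are i.i.d. with a law $G$ on $(0,\infty)$ of mean $1$. Write
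$$\bar G(x)=G((x,\infty)),\qquad \tau(x)=\int_x^\infty\bar G(y)\,dy .$$

Under JSQ($d$), each task samples $d$ distinct pools uniformly and joins one with the fewest tasks, breaking ties uniformly. JSQ is the case $d=N$. **Throughout, $d=d(N)\to\infty$.**

Let $X_v(t)$ be the *load* of pool $v$, that is, its number of tasks. Let $Q_i(t)$ be the number of pools of load at least $i$, and let $Y=\sum_iQ_i$ be the total number of tasks. The *imbalance* is the distance to the perfectly balanced arrangement of the same tasks:
$$\Delta(t)=\sum_{i\ge1}\Big|Q_i(t)-\min\big\{N,(Y(t)-(i-1)N)^+\big\}\Big| .$$
Following [1], two systems are *$g(N)$-alike* if they can be coupled so that $\sup_{0\le t\le T}|Q_i(t)-Q_i'(t)|/g(N)\to0$ in probability for all $i$ and $T$. Diffusion-level optimality means being $\sqrt N$-alike to JSQ.

Except in Theorem 2, pools have unlimited capacity and the system is stationary. The stationary version is well defined: with Poisson input on all of $\mathbb R$, the M/G/$\infty$ process $Y$ vanishes at arbitrarily early times, and the policy can be run from any of them.

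### Previous results

The best previous result for this problem that I know of is that of Mukherjee, Borst, van Leeuwaarden and Whiting [1]; see also the survey [2, §5.3]. For exponential service and a common initial state, they prove that JSQ($d$) and JSQ are $g$-alike if
$$d\gg (N/g)\log(N/g),\qquad 1\ll g\ll N .$$
They obtain the diffusion limits when $d\gg\sqrt N\log N$ [1, Theorems 2.3, 2.4 and 3.1]. For integer $\lambda$ they sketch why $d=o(\sqrt N\log N)$ does not suffice. They leave convergence rates and non-exponential service times open.

Later work treats other policies or regimes. Threshold policies are diffusion-optimal for exponential service [3], and balance the load on the fluid scale for Coxian service [4]. Mean-field limits for fixed $d$ and general service are studied in [5]. For critically loaded single-server queues, [6] gives diffusion limits for more slowly growing $d$.

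### New results

"With high probability" (w.h.p.) means with probability tending to $1$.

**Theorem 1.** *Let $\lambda>1$ be non-integer and let $G$ be arbitrary. There is $T_0$ such that, for every $T\ge T_0$, there are constants $c,C>0$ depending only on $\lambda,G,T$ for which*
$$c\,\frac Nd\ \le\ \sup_{0\le t\le T}\Delta(t)\ \le\ C\Big(\frac Nd+\log N\Big)\qquad\text{w.h.p.}$$
*The same two bounds hold for $\mathbb E\Delta(0)$ when $N$ is large. Moreover:*

*(a) If $g/\log N\to\infty$, then JSQ($d$) and JSQ are $g$-alike if and only if $dg/N\to\infty$. In particular, JSQ($d$) is diffusion-level optimal if and only if $d/\sqrt N\to\infty$.*

*(b) If $d/\sqrt N\to\infty$, then $(Q_{K+1}-(\lambda_N-K)N)/\sqrt N$ converges weakly to the continuous centred Gaussian process with covariance $\lambda\tau(|t-t'|)$.*

No density, non-lattice condition or higher moment is assumed. Deterministic and heavy-tailed service times are included.

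The next theorem sharpens [1, Theorem 2.3] in its own setting. Define
$$D=\sum_v(K-X_v)^+,\qquad Z=\sum_v(X_v-K-1)^+,\qquad H=\#\{v:X_v<K\}.$$

**Theorem 2.** *Let $G$ be exponential and $\lambda$ non-integer. Let pools have capacity $B\in\{K+1,\dots,\infty\}$, tasks sent to a full pool being lost. Assume that $(Y(0)-\lambda_NN)/\sqrt N\to y\in\mathbb R$ and $D(0)/\sqrt N\to0$ in probability, and that $Z(0)=0$ w.h.p. Let $\xi$ solve $d\xi=-\xi\,dt+\sqrt{2\lambda}\,dW$ with $\xi(0)=y$, where $W$ is a standard Brownian motion. Consider the conclusion that, on every $[0,T]$,*
$$D/\sqrt N\Rightarrow0,\qquad Z\equiv0\ \text{ w.h.p.},\qquad \frac{Q_{K+1}-(\lambda_N-K)N}{\sqrt N}\Rightarrow\xi. \tag{$*$}$$

*(a) If $\lambda>1$, then $(*)$ holds if and only if $d/\sqrt N\to\infty$.*

*(b) If $\lambda>1$ and $d/\sqrt N\to b\in(0,\infty)$, put $\kappa=\log\frac{\lambda}{(K+1)f}$. On every $[t_0,T]$ with $t_0>0$, we have $H/\sqrt N\Rightarrow\kappa/b$, and the last process in $(*)$ converges to $\xi+\kappa/b$.*

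*(c) If $\lambda<1$, then $(*)$ holds whenever $d\ge 4(1-\lambda)^{-1}\log N$.*

The remaining loads behave differently.

**Theorem 3.** *Let $G$ be arbitrary.*

*(a) Let $\lambda<1$ and $g/\log N\to\infty$. Then JSQ($d$) and JSQ are $g$-alike if and only if $N\lambda_N^d=o(g)$. Thus diffusion-level optimality is equivalent to $d\log(1/\lambda_N)-\frac12\log N\to\infty$.*

*(b) Let $\lambda=K\ge1$ and $\lambda_N-K=O(N^{-1/2})$. Then*
$$\mathbb E\sum_v|X_v(0)-K|\ \asymp\ \sqrt N+\frac Nd\log d,$$
*and diffusion-level optimality requires $d/(\sqrt N\log N)\to\infty$.*

The last condition is sufficient for exponential service and a common initial state, by [1]. I do not prove its sufficiency for general $G$.

**The main difficulty.** The deficit $D$ is pulled down because some departures come from pools of load above $K$ and create no deficit. For exponential service these departures occur at rate of order $N$. For general $G$ there is no such lower bound on the instantaneous rate, and the departures of a pool might cluster so that only the first one is useful. Proposition 8 supplies a substitute that holds on very short intervals. Its error term involves $D$ itself, and a bootstrap removes it.

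## 2. Preliminaries

Constants $c,C>0$ do not depend on $N$ and may change from line to line. We always take $N$ large.

### Bookkeeping

Let $U=\sum_v(X_v-K)^+$. Then
$$U-D=Y-KN,\qquad Q_{K+1}=Y-KN+D-Z,\qquad H\le D\le KH. \tag{1}$$
It follows that
$$\Delta=D+Z+|D-Z|=2\max(D,Z)\qquad\text{if }KN\le Y\le(K+1)N. \tag{2}$$

An arrival is *high* if it joins a pool of load at least $K$. A departure is *high* if it leaves a pool of load at least $K+1$. Other arrivals and departures are *low*. High events change $U$ and low events change $D$. Let $A(J)$ and $R(J)$ count the high arrivals and high departures in $J=(u,t]$. Then
$$D(t)-D(u)=A(J)-R(J)-\big(Y(t)-Y(u)\big). \tag{3}$$

Let $O_x(t)$ count the tasks present at $t$ that arrived by time $t-x$. In each pool, all tasks except the oldest $K$ were high arrivals. Hence
$$U(t)\le\#\{\text{high arrivals still present at }t\}\le A(t-x,t]+O_x(t). \tag{4}$$

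An *overflow* is an arrival sent to a pool of load at least $K+1$. As in (4), $Z(t)$ is at most the number of overflows still present. Put
$$Z^*[u,t]=Z(u)+\#\{\text{overflows in }(u,t]\}.$$
This quantity increases with the interval. It bounds both $\sup_{[u,t]}Z$ and the number of pools whose load ever exceeds $K+1$ during $[u,t]$. A task's service time is independent of its routing and has mean $1$, so in steady state
$$\mathbb EZ^*[u,t]\le(1+t-u)\cdot(\text{mean overflow rate}). \tag{5}$$

### Routing

The sample avoids a given set of $j$ pools with probability $\psi(j)=\binom{N-j}{d}/\binom Nd$. We have
$$1-\frac{jd}N\le\psi(j)\le\Big(1-\frac jN\Big)^d,\qquad \psi(j)\ge e^{-2jd/N}\ \text{ if }j+d\le N/2. \tag{6}$$

If $X_v\le X_w$, then $v$ is at least as likely as $w$ to receive the next task. To see this, exchange $v$ and $w$ in the sample and in the tie-breaking order. This gives two facts.

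* **(R1)** Tasks join pools of load at least $k$ at total intensity $\lambda_NN\psi(N-Q_k)$. Each pool of load at most $k$ has arrival intensity at least $\lambda_N\psi(N-Q_k)$.
* **(R2)** Each pool of load at least $K$ has arrival intensity at most $\lambda_NN/(N-Q_{K+1})$.

Put $a(t)=\lambda_N\psi(H(t))$, so that high arrivals have intensity $Na(t)$.

### Concentration

An event holds *reliably* if it fails with probability $O(N^{-10})$. "Reliably $o(N)$" means reliably at most $\zeta N$, for each fixed $\zeta>0$. Unless stated otherwise, a service time is revealed when the task arrives.

**Lemma 4.** *Let $V$ be a sum of adapted increments in $[0,1]$. Let $\hat V$ be the sum of their conditional means or, for a point process with an intensity, the compensator. Then reliably*
$$\tfrac12\hat V-10\log N\le V\le2\hat V+10\log N .$$

*Proof.* The process $\exp(\theta V-(e^\theta-1)\hat V)$ is a supermartingale. Take $\theta=\pm1$ and apply Markov's inequality. ∎

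In steady state the arrival times form a Poisson process of rate $\lambda_NN$. By the displacement theorem, so do the departure times. Also, $O_x(t)$ is Poisson with mean $\lambda_NN\tau(x)$, and $O_0=Y$. Chernoff bounds on a grid of mesh $1/N$ show that the following hold reliably, uniformly within any fixed bounded time range:
$$|O_x(t)-\lambda_NN\tau(x)|\le N^{2/3}\qquad(x\ge0\text{ fixed}), \tag{7}$$
$$\big|\#\{\text{arrivals in }J\}-\lambda_NN|J|\big|\le C\big(\sqrt{N|J|\log N}+\log N\big)\quad\text{for all intervals }J. \tag{8}$$
The bound (8) also holds for departures, so its right side also bounds the change of $Y$ over $J$.

### Independent clocks

Fix a time $u$ and condition on the past, including the departure times of the tasks present at $u$. Call these tasks *initial* and later tasks *newcomers*.

We generate the future by the standard random time change construction [7, Chapter 6]. Each pool has an i.i.d. list of service times for its successive newcomers. It also has a unit-rate Poisson *clock*, run at a speed equal to its arrival intensity. We may start fresh clocks at prescribed times, and we may use separate clocks for high and low arrivals. All lists and clocks are independent.

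**Lemma 5 (filling).** *Let $u\le w<t$ and $\int_w^ta\ge\alpha$. Suppose that, for pool $v$:*

* *no initial task departs in $(w,t]$;*
* *the first $K+1$ service times on its list are at least $t-u$;*
* *its clock for $(w,t]$ has at least $K+1$ points in $[0,\alpha]$.*

*Then $X_v(t)\ge K+1$.*

*Proof.* If at least $K+1$ newcomers join by time $t$, the first $K+1$ are all present at $t$. Otherwise nothing leaves $v$ in $(w,t]$. In that case $X_v(t)\le K$ would force $X_v\le K$ throughout $(w,t]$. By (R1), the clock would then deliver $K+1$ newcomers, a contradiction. ∎

## 3. Two macroscopic estimates

In Sections 3–5, $\lambda>1$ is non-integer. Put
$$\gamma=\frac{1-f}{2(K+1)},\qquad \Lambda=\frac{2\lambda}\gamma,$$
and fix $L\ge1$ with $\lambda\tau(L)\le\min(f,\gamma)/8$.

Since $Q_{K+1}\le Y/(K+1)$, we reliably have $N-Q_{K+1}\ge\gamma N$ on bounded time ranges. Then overflows have intensity at most $\lambda_NNe^{-\gamma d}$, and every pool of load at least $K$ has arrival intensity at most $\Lambda$. At a fixed time, $N-Q_{K+1}<\gamma N$ has probability at most $e^{-cN}$. Since $d\le N$, (5) gives
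$$\mathbb EZ^*[u,t]\le C(1+t-u)Ne^{-cd}. \tag{9}$$
By (1), (4) and (7), we also have, reliably and uniformly for $t$ in a bounded range,
$$A(t-L,t]\ge Y(t)-KN-O_L(t)\ge fN/2. \tag{10}$$

**Lemma 6.** *On any fixed bounded time range, $\sup(D+Z)$ is reliably $o(N)$. In particular, reliably at least $\gamma N/2$ pools have load exactly $K$ at each time in that range.*

*Proof.* For any fixed $x$, $Z(t)$ is at most $O_x(t)$ plus the number of overflows in $(t-x,t]$. This is reliably at most $(\lambda\tau(x)+o(1))N$, and $\tau(x)\to0$ as $x\to\infty$.

Fix $\zeta>0$. While $D>\zeta N$, high arrivals have intensity at most $\lambda_NNe^{-\zeta d/K}$, so reliably only $o(N)$ of them occur. By (10), $D$ cannot exceed $\zeta N$ throughout $[t-L,t]$. If $D(t)>\zeta N$, apply (3) from the last time at which $D$ jumped above $\zeta N$. This gives $D(t)\le\zeta N+o(N)$. ∎

**Lemma 7.** *For every $\eta>0$ there is $\alpha(\eta)>0$ such that reliably $\int_0^\eta a\ge\alpha(\eta)$.*

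*Proof.* We may assume that $\bar G(2\eta)\ge1/2$. Let $q=8(K+1)$, $\theta=\eta/q$ and $J_j=(j\theta,(j+1)\theta]$. We claim that for each $\alpha>0$ there is $\alpha'>0$ such that, for each $j$, reliably
$$\int_{J_j}a\ge\alpha\quad\Longrightarrow\quad\max_{1\le i\le q}\int_{J_{j+i}}a\ge\alpha'. \tag{11}$$

By stationarity, take $j=0$. Put $J=(\theta,\theta+\eta]$. The number of tasks present at time $0$ that depart in $J$ is Poisson with mean $\lambda_NN\int_J\bar G\ge\lambda_NN\eta/2$. Any $k$ pools hold at most $(K+1)k+Z(0)$ tasks, so these tasks reliably occupy at least $(4\lambda\theta-o(1))N$ pools. At most $(\lambda\theta+o(1))N$ tasks depart in $J_0$. Hence at least $\lambda\theta N$ pools have an initial task departing in $J$ and none departing in $J_0$.

Apply Lemma 5 with $u=w=0$ and $t=\theta$. Each of these pools independently meets the list and clock conditions with probability at least
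$$p=2^{-K-1}\,\mathbb P(\mathrm{Poisson}(\alpha)\ge K+1).$$
If $\int_{J_0}a\ge\alpha$, each pool meeting them has load at least $K+1$ at time $\theta$. Its next departure is high and lies in $J$. Thus reliably $R(J)\ge p\lambda\theta N/3$. By (3) and Lemma 6, $A(J)\ge R(J)-o(N)$. Lemma 4 now bounds $\int_Ja$ below by a positive constant, which proves (11).

By (10) and Lemma 4, reliably some $J_j$ with $-\lceil L/\theta\rceil\le j<0$ has $\int_{J_j}a\ge c$. Apply (11) repeatedly. Each application raises the index by between $1$ and $q$. After at most $\lceil L/\theta\rceil$ applications, the index lies in $\{0,\dots,q-1\}$. ∎

## 4. High departures in short intervals

**Proposition 8.** *There are constants $c_1,C_1,L_1>0$ such that, for each $\delta\in(0,L]$, reliably*
$$R(0,\delta]\ge c_1\delta N-C_1\mathcal E,\qquad\text{where}\quad\mathcal E=\log N+\sup_{[-L_1,0]}D+Z^*[-L_1,0].$$
*The bound on the failure probability is uniform in $\delta$, which may depend on $N$.*

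We look back over $K+1$ periods whose length is a possible service time. In each period, with positive probability, a pool loses one of the tasks scheduled to depart near $0$ modulo the period. It cannot lose more than $K+1$ of them, and this forces high departures.

### Set-up

Fix $s>0$ in the support of $G$, put $n=K+1$, and let $\varepsilon>0$ be a small constant. A service time is *regular* if it lies in $[s-\varepsilon,s+\varepsilon]$. This has probability $\rho>0$. Let $\nu$ be the law of a service time conditioned to be regular.

For $0\le m\le n+1$ put
$$t_m=-ms,\qquad e_m=t_m+(m+1)\varepsilon .$$
For $0\le m\le n$, *cycle $m$* is the interval $(e_{m+1},e_m]$. Note that $m$ decreases as time advances. A cycle has length $s-\varepsilon$, so **a regular task never departs in the cycle in which it arrives**.

There are $K+2$ *offsets* $\ell=j(4n+4)\varepsilon$, with $1\le j\le K+2$. For each offset, define a *gap* and a *window* by
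$$\Gamma_m=\big(t_m-\ell-(2m+1)\varepsilon,\ t_m-\ell+(2m+1)\varepsilon\big],$$
$$W_m=\big(t_m-\ell+(2m+1)\varepsilon,\ e_m\big].$$
The *filling phase* of cycle $m$ is the first $\varepsilon$ time units of $\Gamma_m$.

Choose $\varepsilon$ so small that $|\Gamma_m\cup W_m|\le\min\{s/2,\gamma/(16\lambda)\}$ for all offsets and all $m\le n$. Then $\varepsilon\le s/24$, and $\Gamma_m\cup W_m$ lies in cycle $m$. Gaps belonging to different offsets are disjoint. Comparing endpoints gives the following for a regular task arriving in cycle $m\ge1$.

* **(G1)** If it arrives by the end of the filling phase, it departs after $e_m$ and no later than the left endpoint of $\Gamma_{m-1}$. So it departs in no gap and no window.
* **(G2)** If it arrives in $W_m$, it departs after $\Gamma_{m-1}$ and no later than $e_{m-1}+2\varepsilon$. So it departs in no gap.

Take $L_1=(n+1)s$, so that cycles $1,\dots,n$ lie in $[-L_1,0]$. It suffices to treat $\delta\le\varepsilon$, since larger $\delta\le L$ then follow by decreasing $c_1$.

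Let $\Sigma_m$ be a sum of $m$ independent variables with law $\nu$, and define
$$\varphi_m(x)=\mathbb P\big(x+\Sigma_m\in(0,\delta]\big).$$
The function $\varphi_m$ is an average of indicators of intervals of length $\delta$. These intervals lie in $(t_m-m\varepsilon,e_m]\subset W_m$. Also,
$$\varphi_m(x)=\int\varphi_{m-1}(x+y)\,\nu(dy). \tag{12}$$
The *$m$-weight* of an arrival or departure at time $x$ is $\varphi_m(x)$. Let $R_m$ be the total $m$-weight of the high departures, so that $R_0=R(0,\delta]$.

For a given offset, call a pool *$m$-ready* if at time $e_{m+1}$:

* its load is at most $K+1$;
* none of its tasks will depart in $\Gamma_0\cup\dots\cup\Gamma_m$;
* at most $m$ of its tasks will depart in $W_0\cup\dots\cup W_m$.

Let $M_m$ be the total $m$-weight of the departures of the tasks that are in $m$-ready pools at time $e_{m+1}$. By definition, $M_0=0$.

Generate cycle $m$ with lists and clocks started at $u=e_{m+1}$. Use one fresh clock for the filling phase, and fresh separate clocks for high and low arrivals in $W_m$. A pool is *lucky* in cycle $m$ if:

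* the first $K+1$ service times on its list are regular;
* its clock for the filling phase has at least $K+1$ points in $[0,\alpha(\varepsilon)]$;
* its clock for high arrivals in $W_m$ has no point in $[0,\Lambda s]$.

Given the past at $e_{m+1}$, pools are lucky independently, each with a constant probability $p>0$.

All estimates in the following three steps hold reliably. We work on the reliable events of Section 3, applying Lemma 7 to each filling phase.

### Step A. For some offset, $M_n\ge c\delta N-C\mathcal E$

The departure times of the tasks present at $e_{n+1}$ form a Poisson process with intensity $\lambda_NN\bar G(x-e_{n+1})$. Inside cycle $n$ this intensity is at least $\rho\lambda_NN$. Since $\int\varphi_n=\delta$, Lemma 4 shows that their total $n$-weight is at least $c\delta N-C\log N$.

Pools of load above $K+1$ hold at most $(K+2)Z(e_{n+1})$ tasks. Every other pool has at most $n=K+1$ tasks. Their departure times miss all the gaps of at least one of the $K+2$ offsets, and the pool is $n$-ready for that offset. The claim follows by the pigeonhole principle.

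### Step B. For every offset and $1\le m\le n$, $M_m\le C(M_{m-1}+R_m+\mathcal E)$

Let $\mathcal U$ be the set of pools that are $m$-ready, are lucky in cycle $m$, have an initial task departing in $W_m$, and never exceed load $K+1$ during the cycle.

Each pool contributes at most $K+1$ to $M_m$, and it contributes nothing unless an initial task departs in $W_m$. By Lemma 4, the lucky pools contribute at least $pM_m/2-C\log N$. The last requirement excludes at most $\mathcal E$ pools. So the departures from $\mathcal U$ have total $m$-weight at least $pM_m/2-C\mathcal E$.

*Every pool in $\mathcal U$ is $(m-1)$-ready.* Its first $K+1$ newcomers are regular and stay beyond $e_m$. Since its load never exceeds $K+1$, it has no other newcomers in the cycle.

By Lemma 5, its load is $K+1$ at the end of the filling phase. No task leaves it in $\Gamma_m$. So it has no arrival in the rest of $\Gamma_m$, and it enters $W_m$ with load $K+1$.

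In $W_m$ it has $k\ge1$ departures, all of initial tasks. It has no high arrival there, because the relevant clock runs at speed at most $\Lambda$. Its load at $e_m$ is therefore at most $K$, so it has at most $k-1$ arrivals in $W_m$.

By (G1) and (G2), none of the tasks it holds at $e_m$ departs in a gap, and at most $(m-k)+(k-1)=m-1$ of them depart in a window. Thus it is $(m-1)$-ready.

*The weight passes to the next cycle.* Consider the change over an interval $J=(w,t]$ of $\sum_{v\in\mathcal U}(K-X_v)^+$. It equals the number of low departures from $\mathcal U$ minus the number of low arrivals to $\mathcal U$, and it is at most $D(t)$. Hence
$$\#\{\text{arrivals to }\mathcal U\text{ in }J\}\ge\#\{\text{departures from }\mathcal U\text{ in }J\}-R(J)-D(t).$$
Average this over the intervals that make up $\varphi_m$. The arrivals to $\mathcal U$ then have total $m$-weight at least $pM_m/2-R_m-C\mathcal E$. All arrivals to $\mathcal U$ in this cycle are regular.

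The exact service times of the regular newcomers have no effect on the loads up to time $e_m$. Condition on the past at $e_{m+1}$, on the clocks, on which list entries are regular, and on the values of the other entries. This determines $\mathcal U$ and all arrivals in the cycle, while the regular service times remain i.i.d. with law $\nu$.

By (12) and Lemma 4, the departures of the newcomers to $\mathcal U$ have total $(m-1)$-weight at least
$$\tfrac12\big(pM_m/2-R_m\big)-C\mathcal E .$$
These tasks are in $(m-1)$-ready pools at time $e_m$, so this is a lower bound for $M_{m-1}$.

### Step C. For $1\le m\le n$, $R_m\le C(R_{m-1}+\mathcal E')$, where $\mathcal E'=\mathcal E+\sqrt{\delta N\log N}$

Fix any offset. By (3) and (8), $A(J)\ge R(J)-C\mathcal E'$ for all intervals $J\subset W_m$ of length $\delta$. Average over the intervals that make up $\varphi_m$ and discard the overflows. The arrivals that join pools of load exactly $K$ then have total $m$-weight at least $R_m-C\mathcal E'$.

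Call a pool *clean* at a given time if none of its current tasks departs in $W_m\cup\Gamma_{m-1}\cup W_{m-1}$. By (8) and the choice of $\varepsilon$, at most $\gamma N/4$ pools are not clean. By Lemma 6, at least half of the pools of load $K$ are therefore clean at each time in $W_m$.

Call a task *marked* if it arrives in $W_m$, joins a clean pool of load $K$, and is regular. A task that joins a pool of load $K$ chooses uniformly among such pools, and its service time is independent of that choice. By (12) and Lemma 4, the departures of the marked tasks have total $(m-1)$-weight at least $\rho R_m/4-C\mathcal E'$.

After a marked task arrives, its pool holds $K+1$ tasks that all stay beyond $e_m$. So marked tasks lie in distinct pools, and any further arrival to such a pool by time $e_m$ is an overflow. Discard the at most $\mathcal E$ pools where this happens. In each remaining pool, no task present at $e_m$, other than the marked one, departs in $\Gamma_{m-1}\cup W_{m-1}$.

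Suppose that such a pool is lucky in cycle $m-1$ and that its marked task departs in $W_{m-1}$. We check that this departure is high. If $K+1$ newcomers of cycle $m-1$ have joined before it, they are all still present. If fewer have joined, the pool has had no departure since $\Gamma_{m-1}$ began, and by Lemma 5 its load was at least $K+1$ at the end of the filling phase. In both cases the departure is high.

Lemma 4, applied conditionally on the past at $e_m$, gives $R_{m-1}\ge p\rho R_m/8-C\mathcal E'$.

### Conclusion

Since $M_0=0$, Steps A, B and C give
$$\delta N\le C\Big(\sum_{m=1}^nR_m+\mathcal E\Big)\le C\Big(R_0+\mathcal E+\sqrt{\delta N\log N}\Big).$$
Finally, $C\sqrt{\delta N\log N}\le\frac12\delta N+\frac12C^2\log N$. This proves Proposition 8. ∎

## 5. Proof of Theorem 1

### Upper bound

Let $\theta\in(0,1)$ be a small constant and put $h=K(N/d)\log(1/\theta)$. Let $A^h$ count the high arrivals that find $D>h$. By (1) and (6), their intensity is at most $\theta\lambda_NN$. Put $L_2=L+L_1$, $k=\lceil\log_2d\rceil$, and
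$$\mathcal E(t)=\log N+\sup_{[t-L_2,t]}D+Z^*[t-L_2,t].$$

Use Lemma 4, (8), (10) and Proposition 8, with stationarity and a union bound over the $O(N^2\log N)$ relevant intervals with endpoints in $N^{-1}\mathbb Z$. With probability $1-O(N^{-7})$, the following hold for all $t\in[-kL_2,T]$ and $\sigma\in[t-L,t]$, where $x=N(t-\sigma)$:
$$A^h(\sigma,t]+|Y(t)-Y(\sigma)|\le C_2\theta x+C_\theta\log N, \tag{13}$$
$$R(\sigma,t]\ge c_1x-C_3\mathcal E(t), \tag{14}$$
and $A(t-L,t]\ge fN/2$. Here $C_2$ and $C_3$ do not depend on $\theta$. Errors from rounding the endpoints are absorbed in the $\log N$ terms.

Choose $\theta$ so small that
$$C_2\theta L<f/4,\qquad \theta':=C_2\theta/c_1\le1,\qquad\theta'C_3\le1/2 .$$

Suppose that $D(t)>h$. If $D>h$ held throughout $[t-L,t]$, then (13) would contradict $A(t-L,t]\ge fN/2$. So there is $\sigma\in(t-L,t]$ at which $D$ jumps above $h$ and after which it stays above $h$ up to time $t$. By (3) and (13),
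$$D(t)\le h+1+C_\theta\log N+\theta'c_1x-R(\sigma,t].$$
By (14), $\theta'c_1x\le R(\sigma,t]+\frac12\mathcal E(t)$. Therefore, whether or not $D(t)>h$,
$$D(t)\le C\Big(\frac Nd+\log N\Big)+\frac12\sup_{[t-L_2,t]}D+\frac12Z^*[t-L_2,t].$$
Iterate this $k$ times and use $2^{-k}\sup D\le KN/d$. We get
$$\sup_{[0,T]}D\le C\Big(\frac Nd+\log N\Big)+Z^*[-kL_2,T].$$

By (9), $\mathbb EZ^*[-kL_2,T]\le CNe^{-cd}\log d=o(N/d)$. Markov's inequality and (2) now give the upper bound w.h.p. The bound on $\mathbb E\Delta(0)$ follows too, because the exceptional event has probability $O(N^{-7})$, $\Delta\le2Y$, and $\mathbb EY(0)^2=O(N^2)$.

### Lower bound

Reliably, at least $\gamma N/2$ pools have load exactly $K$ at time $0$, and $O_L(L)\le\gamma N/4$. So at least $\gamma N/4$ pools hold $K\ge1$ tasks at time $0$, all of which depart by time $L$.

Independently, with probability $e^{-\Lambda L}$, the clock of such a pool has no point in $[0,\Lambda L]$. That pool then receives no task before its first departure, and this departure is low. Hence $(0,L]$ reliably contains at least $cN$ low departures. Since $D(L)=o(N)$, it also contains at least $cN/2$ low arrivals.

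By (6), low arrivals have intensity $\lambda_NN(1-\psi(H))\le\lambda_NdH$. Lemma 4 gives, reliably,
$$\int_0^LH(t)\,dt\ge cN/d. \tag{15}$$
Reliably $\Delta\ge H$, by (2). Both lower bounds follow with $T_0=L$, using stationarity for the expectation.

### Parts (a) and (b)

Suppose that $N/d=o(g)$. Give both policies the same arrival and service times, so that they have the same $Y$. Their occupancy vectors then differ in $\ell^1$ by at most the sum of their imbalances, which is $o_P(g)$ uniformly on $[0,T]$.

Suppose instead that $N/d\ge cg$ along a subsequence. By (15), $\sup_{[0,L]}(N-Q_K)\ge c'g$ w.h.p. under JSQ($d$). Under JSQ the same quantity is $O(\log N)$ w.h.p. So no coupling makes the two systems $g$-alike. This proves (a).

For (b), by (1) and the upper bound it suffices to consider $(Y-\lambda_NN)/\sqrt N$. The values of $Y$ are counts of the marked Poisson input, with covariance $\lambda_NN\tau(|t-t'|)$. So the finite-dimensional distributions converge to the stated Gaussian ones. Since $Y(t)-Y(0)$ is a difference of two Poisson processes of rate $\lambda_NN$, Donsker's theorem gives tightness with continuous limits. ∎

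## 6. Proof of Theorem 2

We extend the birth–death comparison used for JSQ in [1, Proposition 6.4].

**A drift bound.** Let $V$ have jumps $\pm1$ with total intensity $O(N)$, and let $|V(0)|+|h|=o_P(N)$. Suppose that, w.h.p., its drift is at most $-cN$ whenever $V>h$ during $[0,T]$. Then for each $t_0>0$, w.h.p.,
$$\sup_{[0,T]}V\le\max(h,V(0))+C\log N,\qquad\sup_{[t_0,T]}V\le h+C\log N. \tag{16}$$
Indeed, by Bernstein's inequality for martingales and a grid union bound, w.h.p. the martingale part of $V$ increases by at most $cN(t-u)/2+C\log N$ over every $(u,t]\subset[0,T]$. Apply this from the last upcrossing of $h$, or from time $0$ if there is none.

**The total number of tasks.** Let $Y_\infty\ge Y$ be the M/M/$\infty$ process fed by the same tasks without losses. It is classical that $(Y_\infty-\lambda_NN)/\sqrt N\Rightarrow\xi$ [8, Theorem 6.14]. With $\gamma=(1-f)/(2(K+1))$, the overflow intensity is therefore w.h.p. at most $\lambda_NNe^{-\gamma d}$ throughout $[0,T]$.

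Hence $Z$ and $Y_\infty-Y$ are uniformly $o_P(N)$. If $d\ge(2/\gamma)\log N$, both vanish identically w.h.p. When $K=0$ we have $D=0$, so (1) proves (c).

**Part (a).** For $K\ge1$, the drift of $D$ is
$$\sum_{v:X_v\le K}X_v-\lambda_NN\big(1-\psi(H)\big). \tag{17}$$
The sum is at most $KN$, and $\lambda>K$. So the drift is at most $-cN$ once $D>CN/d$. By (16), w.h.p.
$$\sup_{[0,T]}D\le D(0)+C(N/d+\log N). \tag{18}$$
With (1), this proves $(*)$ when $d/\sqrt N\to\infty$.

For any $d\to\infty$, (18) and (1) show that the sum in (17) is uniformly $(K(1-f)+o_P(1))N$. Suppose that $(*)$ holds and that $d=O(\sqrt N)$ along a subsequence. Then $1-\psi(H)\le dH/N\to0$ uniformly in probability. By (17), $D(T)$ has order $N$, a contradiction.

**Part (b).** By (18), $D=O_P(\sqrt N)$ uniformly. The process $D-H=\sum_v(K-1-X_v)^+$ increases with intensity at most $KH=o_P(N)$. When it exceeds $\zeta\sqrt N$, at least $\zeta\sqrt N/K$ pools have load at most $K-2$, so it decreases with intensity at least $c_\zeta N$. By (16), $D-H=o_P(\sqrt N)$ uniformly.

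The drift (17) is thus
$$N\Big[K(1-f)-\lambda\big(1-e^{-bD/\sqrt N}\big)+o_P(1)\Big].$$
The main term is strictly decreasing in $D/\sqrt N$ and vanishes at $\kappa/b$. Apply (16) to $D$ with $h=(\kappa/b+\zeta)\sqrt N$, and to $-D$ with $h=-(\kappa/b-\zeta)\sqrt N$. Since $\zeta>0$ is arbitrary, $D/\sqrt N\to\kappa/b$ in probability, uniformly on $[t_0,T]$. Now use (1). ∎

## 7. Proof of Theorem 3

Let $k=\max(K,1)$ and fix $\eta\in(0,1/(8k)]$ with $\bar G(\eta)>0$. Let $P$ be the number of departures in $(-\eta,0]$.

Call an arrival in $(-\eta,0]$ *lasting* if its service time exceeds $\eta$ and it joins a pool of load exactly $k$ whose tasks all stay beyond time $0$. Lasting arrivals join distinct pools, so there are at most $Q_{k+1}(0)$ of them. By (R1), their intensity is at least
$$\bar G(\eta)\,\lambda_N\psi(N-Q_k)\,(Q_k-Q_{k+1}-P)^+. \tag{19}$$

### Part (a)

Put $\beta_N=N\lambda_N^d$. By (6) and (7), the mean overflow rate is at most
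$$\lambda_NN(\lambda_N+N^{-1/3})^d+o(1)\le C(\beta_N+1).$$
The last inequality follows by treating $d\le N^{1/4}$ and $d>N^{1/4}$ separately. By (2) and (5), $\sup_{[0,T]}\Delta=O_P(\beta_N+1)$. Sufficiency now follows as in Theorem 1(a).

Conversely, let $\beta_N\ge cg$ along a subsequence. Then $d=O(\log N)$. By Markov's inequality, $Z\le d\beta_N$ on $[-\eta,0]$ w.h.p. Since $d^2\lambda_N^d\to0$, on that interval
$$Q_1-d=Y-Z-d\ge\lambda_NN\big(1-o(1/d)\big).$$
Hence $\psi(N-Q_1)\ge((Q_1-d)/N)^d\ge\lambda_N^d/2$. Also $Q_1-Q_2-P\ge cN$. By (19) and Lemma 4, $Q_2(0)\ge c\beta_N$ w.h.p. Under JSQ, $Q_2(0)=O_P(1)$. So the systems are not $g$-alike.

### Part (b)

Let $\mu=\mathbb E(D(0)+U(0))=\mathbb E\sum_v|X_v(0)-K|$, and let $r=N\mathbb Ea(0)$ be the mean rate of high arrivals. We have
$$\mu\ge\mathbb E|Y(0)-KN|\ge c\sqrt N,\qquad\mu=2\,\mathbb EU(0)+O(\sqrt N).$$

The last factor in (19) is at least $N/2$ unless $D+U>N/4$ or $P>N/4$. These events have total probability at most $4\mu/N+e^{-cN}$. Taking expectations in (19) gives
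$$\mu\ge\tfrac12\eta\bar G(\eta)\big(r-4\lambda_N\mu-o(1)\big),\qquad\text{so}\qquad r\le C_0\mu. \tag{20}$$

**Upper bound.** Put $h=K(N/d)\log d$. The high arrivals that find $D>h$, counted by $A^h$, have intensity at most $\lambda_NN/d$. For a constant $L$, let $O'$ count the high arrivals before time $-L$ that are still present at time $0$. Then $\mathbb EO'=r\tau(L)$. We claim that
$$U(0)\le h+1+\sup_{[-L,0]}|Y-KN|+A^h(-L,0]+O'.$$
If $D(0)\le h$, this follows from (1). If $D>h$ throughout $[-L,0]$, it follows from (4). Otherwise apply (1) at the last upcrossing of $h$ by $D$; after that time, every increase of $U$ is counted by $A^h$.

By Doob's inequality for the arrival and departure processes, the supremum has mean at most $C_L\sqrt N$. Using (20),
$$\mu\le C_L\Big(\sqrt N+\frac Nd\log d\Big)+2C_0\tau(L)\,\mu .$$
Choose $L$ with $2C_0\tau(L)\le1/2$ to obtain the upper bound.

**Lower bound.** We may assume $d\le N^{3/4}$, since otherwise the term $\sqrt N$ dominates. Let $j=\lfloor N\log d/(4d)\rfloor$. By (6), $\psi(j)\ge d^{-1/2}$. By (20) and the upper bound,
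$$\mathbb P(H(0)\le j)\le\frac{r}{\lambda_NN\psi(j)}\le C\Big(\sqrt{d/N}+\frac{\log d}{\sqrt d}\Big)\to0. \tag{21}$$
Thus $\mu\ge\mathbb EH(0)\ge j/2$.

**Necessity.** Suppose that $d=O(\sqrt N\log N)$ along a subsequence. Then $j\ge x\sqrt N$ for some constant $x>0$. By (21), under JSQ($d$) we have $H>x\sqrt N$ w.h.p. at all points of any fixed finite set of times.

Now consider JSQ. Here $r=O(\sqrt N)$, and no high arrival occurs while $D>0$. If $D>0$ throughout $[-L,0]$, then $Y(0)-KN\le U(0)\le O'$. But $\mathbb P(Y(0)-KN\ge\sqrt N)\ge2p_0$ for a constant $p_0>0$, while $\mathbb P(O'\ge\sqrt N)\le C\tau(L)\le p_0$ for large $L$. So, with probability at least $p_0$, $D$ vanishes somewhere in $[-L,0]$.

By (3), at any later time $D$ is at most $1$ plus the oscillation of $Y$ since that zero. The processes $(Y-\lambda_NN)/\sqrt N$ are tight with continuous limits, by the argument in Section 5. So there is a fixed finite grid in $[-L,0]$ such that, with probability at least $p_0/2$, we have $H\le x\sqrt N/2$ at some grid point.

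Under any coupling, the values of $Q_K$ in the two systems therefore differ by at least $x\sqrt N/2$ somewhere in $[-L,0]$, with probability bounded away from $0$. By stationarity the same holds on $[0,L]$, so the systems are not $\sqrt N$-alike. ∎
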